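\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\sl{\mathfrak{sl}}
\def\su{\mathfrak{su}}

\begin{document}
\begin{center}
{\Large\bf Yang's pairing states and the largest eigenvalue\\[1mm]
of fermionic density matrices of arbitrary even order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yang conjectured in 1962 that the largest eigenvalue of the $K$-particle density matrix of $N$ fermions in $M$ orbitals is attained by his pairing state. Three results are obtained here, each for all even $K$, $N$, $M$ and with the exact conjectured constant. Yang's states are shown to be strict local maximizers, up to symmetry. They are also shown to be isolated: any other maximizer lies at an explicit distance from them, and this distance does not shrink when $K$, $N$, $M$ grow in proportion. Furthermore, the conjecture is proved, with its equality case, for all states with a definite set of unpaired orbitals, in particular for all number-projected BCS states. The conjecture for arbitrary states is not settled.
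\end{abstract}

\section{Introduction}

Large eigenvalues of reduced density matrices are the mathematical signature of superconductivity and of fermionic superfluidity~\cite{Yang}. Their maximal size measures how far the Pauli principle allows groups of fermions to condense. In geometric terms, one asks for the best constant in the inequality $\|\alpha\wedge\beta\|\leq C\|\alpha\|\,\|\beta\|$ for exterior forms of given degrees~\cite{Luo}.

For two-particle density matrices the answer was found by Yang~\cite{Yang}: the maximum is attained by a power of a symplectic form. He conjectured that the same state is optimal for every even order $K$, see~\cite[Conjecture~5.6]{Reuvers1}. The order of growth, $N^{\lfloor K/2\rfloor}$ for fixed $K$, is known~\cite{Bell,Yang2}. Special cases were studied in~\cite{Luo}, related entropy problems in~\cite{CLR}, and small systems were tested numerically in~\cite{Reuvers1}. The closest earlier result is that of Reuvers~\cite{Reuvers2}, who proved the conjecture to leading order in $N$, for fixed $K$ and for $N/M$ bounded away from~1. That theorem gives neither the exact constant nor information when $K$ is comparable to $N$.

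In the present paper we keep the exact constant and impose no relation on the sizes of $K$, $N$ and $M$. We restrict the states instead. We settle the local form of the conjecture, we exclude other maximizers from an explicit region around Yang's states, and we prove the global statement for paired states. To our knowledge these results are new. They fall short of the full conjecture, since unpaired states far from Yang's states are not covered.

The plan is as follows. Section~2 fixes the notation and recalls the action of $\sl(2)$ on the exterior algebra. Section~3 contains the analysis of the underlying trilinear form. Because the decomposition under the symplectic group is multiplicity free, its second variation reduces to a family of $3\times3$ matrices. These are computed in subsection~3.2 and applied in subsection~3.3. Paired states are the subject of subsection~3.4. In Section~4 the results are translated to density matrices, and Section~5 indicates what remains open.

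\section{The exterior algebra and the Lie algebra $\sl(2)$}

Let $V$ be a complex Hilbert space with orthonormal basis $e_1,f_1,\ldots,e_n,f_n$. The monomials in these vectors form an orthonormal basis of $\Lambda V=\bigoplus_d\Lambda^d$. Inner products are antilinear in the first argument. Put
\[
x_p=e_p\wedge f_p,\qquad x_A=\bigwedge_{p\in A}x_p,\qquad \omega=x_1+\cdots+x_n,\qquad \Omega=x_1\wedge\cdots\wedge x_n .
\]
The unit vector proportional to $\omega^r$ is $Y_r=\binom nr^{-1/2}\sum_{|A|=r}x_A$.

Fix positive integers with $n_1+n_2+n_3=n$. For $\alpha_i\in\Lambda^{2n_i}$ define
\begin{equation}
\alpha_1\wedge\alpha_2\wedge\alpha_3=T(\alpha_1,\alpha_2,\alpha_3)\,\Omega .
\end{equation}
The modulus of $T$ is invariant under $U(V)$. Counting ordered partitions of $\{1,\ldots,n\}$ gives $T(Y_{n_1},Y_{n_2},Y_{n_3})=\sqrt D$, where
\begin{equation}
D=D(n_1,n_2,n_3)=\frac{(n_1+n_2)!\,(n_1+n_3)!\,(n_2+n_3)!}{(n_1+n_2+n_3)!\,n_1!\,n_2!\,n_3!}.
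\label{D}
\end{equation}
By a {\em Yang triple} we mean a triple of nonzero multiples of $uY_{n_1},uY_{n_2},uY_{n_3}$, with one $u\in U(V)$. Yang's conjecture is equivalent to the statement that $|T|^2\leq D$ on unit vectors (see Section~4).

Let $L$ be exterior multiplication by $\omega$. On $\Lambda^d$ one has $[L^*,L]=n-d$, so $L$ and $L^*$ generate $\sl(2)$. This is the Lefschetz algebra of K\"ahler geometry~\cite{Weil} and the quasi-spin algebra of nuclear physics~\cite{Kerman}. For $2m\leq n$ let $P_m=\Lambda^{2m}\cap\ker L^*$. Standard $\sl(2)$ theory gives, for $\xi\in P_m$,
\begin{equation}
\|L^s\xi\|^2=\frac{s!\,(n-2m)!}{(n-2m-s)!}\,\|\xi\|^2\quad(0\leq s\leq n-2m),\qquad L^{n-2m+1}\xi=0 .
\label{norm}
\end{equation}
It also gives the orthogonal decomposition
\begin{equation}
\Lambda^{2r}=\bigoplus_{m=0}^{\min(r,n-r)}U_r^mP_m,\qquad
U_r^m=\left(\frac{(n-r-m)!}{(r-m)!\,(n-2m)!}\right)^{1/2}L^{r-m},
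\label{dec}
\end{equation}
in which each $U_r^m$ is isometric on $P_m$. Note that $Y_r=U_r^0\,1$.

\begin{prop}\label{pB}
Define a symmetric bilinear form $B$ on $P_m$ by
\[
L^{n-2m}\xi\wedge\eta=(n-2m)!\,B(\xi,\eta)\,\Omega .
\]
Then $P_m$ has an orthonormal basis in which $B(\xi,\eta)=\sum_a\xi_a\eta_a$.
\end{prop}

\noindent{\bf Proof.}
Put $\zeta=L^{n-2m}\xi/(n-2m)!$. By \eqref{norm}, $\|\zeta\|=\|\xi\|$ and $L\zeta=0$. The functional $\eta\mapsto\zeta\wedge\eta/\Omega$ on $\Lambda^{2m}$ has norm $\|\zeta\|$ and vanishes on $L\Lambda^{2m-2}=P_m^\perp$. Hence $B(\xi,\eta)=\langle J\xi,\eta\rangle$ for an antiunitary map $J$ of $P_m$. Symmetry of $B$ gives $J=J^{-1}$, and any orthonormal basis fixed by $J$ has the required property. $\Box$

\medskip
Real and imaginary parts of vectors of $P_m$ will always refer to such a basis.

\section{The trilinear form for arbitrary degrees}

Throughout this section $\{i,j,k\}=\{1,2,3\}$. The constant governing our estimates is
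\begin{equation}
g=\frac{2n_1n_2n_3}{(n_1+n_2)(n_1+n_3)(n_2+n_3)}\in(0,\tfrac14].
\label{g}
\end{equation}
It depends only on the ratios $n_1:n_2:n_3$.

\subsection{General considerations}

The {\em fidelity} of a triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of nonzero vectors is
\begin{equation}
\Phi(\alpha)=\max_{u\in U(V)}\ \prod_{i=1}^3\frac{|\langle uY_{n_i},\alpha_i\rangle|^2}{\|\alpha_i\|^2}.
\label{Phi}
\end{equation}
It equals 1 exactly for Yang triples. We shall expand $\alpha$ around a Yang triple of maximal overlap. The same device is used for BCS states in~\cite{Reuvers2}, where an earlier use by Parekh is also described.

Suppose $\Phi(\alpha)>0$. After a unitary transformation and a rescaling of each $\alpha_i$, the maximum in \eqref{Phi} is attained at $u=1$, and
\begin{equation}
\alpha_i=Y_{n_i}+z_i,\qquad z_i=\sum_{m\geq1}U_{n_i}^mz_{i,m},\qquad z_{i,m}\in P_m .
\label{cent}
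\end{equation}
Components that do not occur in \eqref{dec} are taken to be zero. We call such a triple {\em centred}. With $\sigma_i=\|z_i\|^2$ and $\sigma=\sigma_1+\sigma_2+\sigma_3$ we have
\begin{equation}
\Phi(\alpha)^{-1}=(1+\sigma_1)(1+\sigma_2)(1+\sigma_3)\geq1+\sigma .
\label{Phisig}
\end{equation}

\begin{prop}\label{pslice}
Put $v_i=\sqrt{n_i(n-n_i)}$. Every centred triple satisfies
\begin{equation}
\sum_{i=1}^3v_i\Re z_{i,1}=0 .
\label{slice}
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Let $X\in\su(V)$ and $\xi=X\omega$. We expand the identity $(e^{tX}\omega)^n=\omega^n$ in $t$, using $\omega^{n-1}\wedge\eta=(n-1)!\langle\omega,\eta\rangle\Omega$ for $\eta\in\Lambda^2$. The first order gives $\langle\omega,\xi\rangle=0$, so $\xi\in P_1$. The second order gives
\[
B(\xi,\xi)=-\langle\omega,X^2\omega\rangle=\|\xi\|^2 ,
\]
so $\xi$ is real. The kernel of $X\mapsto X\omega$ is the compact symplectic algebra, of dimension $n(2n+1)$. The image therefore has real dimension $2n^2-n-1=\dim_\C P_1$, and it consists of all real vectors of $P_1$.

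From $X\omega^r=rL^{r-1}\xi$ and \eqref{dec} we obtain
\[
XY_{n_i}=\frac{v_i}{\sqrt{n(n-1)}}\,U_{n_i}^1\xi .
\]
Differentiating the logarithm of the product in \eqref{Phi} along $u=e^{tX}$ at $t=0$ now gives $\sum_iv_i\Re\langle\xi,z_{i,1}\rangle=0$ for every real $\xi$. $\Box$

\subsection{Computation of the reduced matrix elements}

Write $[r]_m=r(r-1)\cdots(r-m+1)$ and define
\begin{equation}
h_{ij}(m)=\left(\frac{[n_i]_m\,[n_j]_m}{[n_i+n_k]_m\,[n_j+n_k]_m}\right)^{1/2}\qquad(0\leq m\leq\min(n_i,n_j)),
\label{h}
\end{equation}
with $h_{ij}(m)=0$ for larger $m$. Since $(r-l)/(r+s-l)\leq r/(r+s)$ for $0\leq l<r$,
\begin{equation}
0\leq h_{ij}(m)\leq h_{ij}(1)^m<1\qquad(m\geq1).
\label{hm}
\end{equation}

\begin{prop}\label{pred}
For $\xi\in P_m$ and $\eta\in P_{m'}$,
\begin{equation}
T(U_{n_1}^m\xi,\,U_{n_2}^{m'}\eta,\,Y_{n_3})=\delta_{mm'}\sqrt D\;h_{12}(m)\,B(\xi,\eta),
\label{red}
\end{equation}
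and likewise after any permutation of the indices $1,2,3$.
\end{prop}

\noindent{\bf Proof.}
The wedge product of the three vectors is a multiple of $L^{n-m-m'}\xi\wedge\eta$. If $m\neq m'$, this vanishes by the second relation in \eqref{norm}, applied to the vector of higher degree. If $m=m'$, then by \eqref{dec} the left hand side is $B(\xi,\eta)$ times the square root of
\[
\frac{(n_2+n_3-m)!\,(n_1+n_3-m)!\,(n_1+n_2)!}{(n_1-m)!\,(n_2-m)!\,n_3!\,n!}=D\,h_{12}(m)^2 .
\]
Forms of even degree commute, which gives the permuted statements. $\Box$

\medskip
For a triple of the form \eqref{cent} put
\begin{equation}
s_k=\sum_{m\geq1}h_{ij}(m)B(z_{i,m},z_{j,m}),\qquad\hbox{so that}\qquad |s_k|^2\leq\sigma_i\sigma_j .
\label{s}
\end{equation}
By Proposition~\ref{pred},
\begin{align}
T(Y_{n_1},\alpha_2,\alpha_3)&=\sqrt D\,(1+s_1),\label{one}\\
T(\alpha_1,\alpha_2,\alpha_3)&=\sqrt D\,(1+s_1+s_2+s_3)+T(z_1,z_2,z_3),\label{all}
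\end{align}
and \eqref{one} has two analogues obtained by permutation. The next estimate is the main computational step.

\begin{prop}\label{pgap}
Every centred triple satisfies
\begin{equation}
2\Re(s_1+s_2+s_3)\leq(1-g)\,\sigma .
\label{gap}
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Let $H(m)$ be the symmetric $3\times3$ matrix with zero diagonal and off-diagonal entries $h_{ij}(m)$. For each basis vector of $P_m$, collect the corresponding coordinates of $z_{1,m},z_{2,m},z_{3,m}$ in a vector of $\C^3$, with real part $x$ and imaginary part $y$. By Proposition~\ref{pB}, the left hand side of \eqref{gap} is the sum of the expressions
\begin{equation}
x^tH(m)x-y^tH(m)y
\label{xy}
\end{equation}
over all $m\geq1$ and all basis vectors. It suffices to bound each of them by $(1-g)(|x|^2+|y|^2)$.

Let $m=1$. Since $h_{ij}(1)v_j=n_j\sqrt{n_i/(n-n_i)}$, the vector $v=(v_1,v_2,v_3)$ satisfies $H(1)v=v$. Denote the two other eigenvalues by $-\nu_1$ and $-\nu_2$. The trace and the determinant of $H(1)$ give
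\[
\nu_1+\nu_2=1,\qquad \nu_1\nu_2=2h_{12}(1)h_{13}(1)h_{23}(1)=g .
\]
Thus both $\nu_1$ and $\nu_2$ lie in $[g,1-g]$. By \eqref{slice}, $x$ is orthogonal to $v$, so $x^tH(1)x\leq0$. Also $-y^tH(1)y\leq(1-g)|y|^2$.

Let $m\geq2$, and put
\[
\Pi=(n_1+n_2)(n_1+n_3)(n_2+n_3)=2n_1n_2n_3+\sum_{i<j}n_in_j(n_i+n_j).
\]
By \eqref{hm}, $h_{ij}(m)\leq h_{ij}(1)^2=n_in_j(n_i+n_j)/\Pi$. Each row sum of $H(m)$ is therefore at most $1-g$. Hence $\|H(m)\|\leq1-g$, which bounds \eqref{xy} as required. $\Box$

\subsection{Local maximality and isolation of Yang triples}

\begin{theo}\label{tloc}
For unit vectors $\alpha_i\in\Lambda^{2n_i}$ with fidelity $\Phi$,
\begin{equation}
|T(\alpha_1,\alpha_2,\alpha_3)|^2\leq D\left(1-g(1-\Phi)+O\big((1-\Phi)^{3/2}\big)\right)\qquad(\Phi\to1),
\end{equation}
where the implied constant depends only on $n_1,n_2,n_3$. In particular, Yang triples are strict local maximizers up to symmetry.
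\end{theo}

\noindent{\bf Proof.}
Pass to a centred triple. By \eqref{Phisig}, $\sigma=(1-\Phi)+O((1-\Phi)^2)$. In \eqref{all} one has $s_k=O(\sigma)$ and $T(z_1,z_2,z_3)=O(\sigma^{3/2})$. Proposition~\ref{pgap} then gives
\[
\frac{|T(\alpha_1,\alpha_2,\alpha_3)|^2}{D\prod_i\|\alpha_i\|^2}\leq\frac{1+(1-g)\sigma+O(\sigma^{3/2})}{1+\sigma}=1-g\sigma+O(\sigma^{3/2}).\qquad\Box
\]

The neighbourhood provided by this theorem depends on the cubic term in \eqref{all}, whose norm is the unknown constant of the problem. For maximizers this term can be eliminated altogether. Call a triple {\em critical} if
\begin{equation}
T(\eta,\alpha_2,\alpha_3)=T(\alpha_1,\alpha_2,\alpha_3)\,\frac{\langle\alpha_1,\eta\rangle}{\|\alpha_1\|^2}\qquad(\eta\in\Lambda^{2n_1}),
\label{crit}
\end{equation}
and similarly in the other two arguments. These are the Euler--Lagrange equations of $|T|/\prod_i\|\alpha_i\|$. They hold at every local maximizer with $T\neq0$, and they are preserved by rescaling and by $U(V)$.

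\begin{theo}\label{tiso}
Let $\alpha$ be a critical triple of unit vectors with $|T(\alpha_1,\alpha_2,\alpha_3)|^2\geq D$. Then either $\alpha$ is a Yang triple, or
\begin{equation}
\Phi(\alpha)\leq\frac1{1+2g}.
\label{iso}
\end{equation}
\end{theo}

\noindent{\bf Proof.}
We may assume $\Phi(\alpha)>0$ and pass to a centred triple. Put $\Theta=T(\alpha_1,\alpha_2,\alpha_3)/\sqrt D$. The hypothesis becomes $|\Theta|^2\geq\prod_i(1+\sigma_i)$. Take $\eta=Y_{n_1}$ in \eqref{crit}, use \eqref{one}, and do the same in the other arguments. This gives
\[
\Theta=(1+s_i)(1+\sigma_i)\qquad(i=1,2,3).
\]
Multiplying the three equations, we find
\[
\prod_i|1+s_i|^2=\frac{|\Theta|^6}{\prod_i(1+\sigma_i)^2}\geq\prod_i(1+\sigma_i).
\]
Now take logarithms and use $\log|1+s|^2\leq2\Re s+|s|^2$ and $\log(1+t)\geq t-t^2/2$ for $t\geq0$. By \eqref{s} and \eqref{gap},
\[
\sigma-\frac12\sum_i\sigma_i^2\leq(1-g)\sigma+\sum_{i<j}\sigma_i\sigma_j ,
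\]
that is, $g\sigma\leq\sigma^2/2$. If $\sigma=0$, the triple is a Yang triple. Otherwise $\sigma\geq2g$, and \eqref{iso} follows from \eqref{Phisig}. $\Box$

\medskip
For $n_1=n_2=n_3$ the bound \eqref{iso} reads $\Phi\leq2/3$, in every dimension.

\subsection{Triples containing a weight vector}

Give $e_p$ and $f_p$ the weights $\epsilon_p$ and $-\epsilon_p$, where $\epsilon_1,\ldots,\epsilon_n$ is the standard basis of ${\mathbb Z}^n$. Each monomial then has a weight $\mu\in\{-1,0,1\}^n$, which records its unpaired orbitals. A {\em weight vector} is a linear combination of monomials of one weight. The basis $e_p,f_p$ may be chosen freely.

We extend \eqref{D} to nonnegative arguments. For $n_1\geq1$,
\begin{equation}
\frac{D(n_1,n_2,n_3)}{D(n_1-1,n_2,n_3)}=1+\frac{n_2n_3}{n_1n}.
\label{ratio}
\end{equation}
So $D$ is nondecreasing in each argument, and strictly increasing when the other two are positive.

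The inequality in the next proposition is a Brascamp--Lieb inequality on the symmetric group; inequalities of this type are due to Carlen, Lieb and Loss~\cite{CLL} and to Barthe, Cordero-Erausquin, Ledoux and Maurey~\cite{BCLM}. We include a proof, since we need the equality case.

\begin{prop}\label{phard}
Let $n_1,n_2,n_3\geq0$ have sum $n$, and let $w_i$ be a complex function of unit $\ell^2$ norm on the $n_i$-subsets of $\{1,\ldots,n\}$. Then
\begin{equation}
\Big|\sum_{A_1\sqcup A_2\sqcup A_3=\{1,\ldots,n\}}w_1(A_1)w_2(A_2)w_3(A_3)\Big|^2\leq D(n_1,n_2,n_3).
\label{hard}
\end{equation}
If all $n_i\geq1$, equality holds exactly when $w_i(A)=c_i\prod_{p\in A}\zeta_p$, with constants $c_i$ and common phases $\zeta_1,\ldots,\zeta_n$.
\end{prop}

\noindent{\bf Proof.}
We use induction on $n$. If some $n_i=0$, then $D=1$ and \eqref{hard} is the Cauchy--Schwarz inequality. Assume all $n_i\geq1$. The functions listed in the statement give equality. Take a maximizing triple, with value $S\geq\sqrt D$. Passing to moduli, we may first suppose that $w_i\geq0$.

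Fix a point $p$, and put $r_i=\sum_{A\ni p}w_i(A)^2$ and $t_i=n_i/n$. By maximality in $w_i$, the terms with $p\in A_i$ add up to $Sr_i$. Hence $r_1+r_2+r_3=1$. The induction hypothesis, applied to the terms with $p\in A_1$, gives
\begin{equation}
S^2r_1^2\leq D(n_1-1,n_2,n_3)\,r_1(1-r_2)(1-r_3).
\label{step}
\end{equation}
Put $y_i=r_i/t_i$ and relabel so that $y_1\geq y_2\geq y_3$. As $\sum_it_iy_i=1$, we have $y_1\geq1\geq y_3$. Using $(1-r_2)(1-r_3)=r_1+r_2r_3$ and \eqref{ratio}, we rewrite \eqref{step} as
\[
\frac{S^2}{D}\Big(1+\frac{t_2t_3}{t_1}\Big)\leq1+\frac{t_2t_3}{t_1}\,\frac{y_2y_3}{y_1}.
\]
Since $y_2y_3\leq y_1$, this proves $S^2=D$. It also forces $y_3=1$, and so $r_i=t_i$ for all $i$ and all $p$.

Consequently \eqref{step} and its two analogues are equalities for every $p$. If $n_1=1$, then $r_1=1/n$ says that $w_1$ is constant. If $n_1\geq2$, the induction hypothesis shows that $w_1$ is constant on the sets containing any given $p$, hence constant. The same holds for $w_2$ and $w_3$.

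For a complex maximizing triple, it follows that the moduli $|w_i|$ are constant and that all terms in \eqref{hard} are equal. Fix $p\neq q$. Let $R$ and $R'$ be disjoint sets avoiding $p$ and $q$, of sizes $n_1-1$ and $n_2-1$. Exchanging $p$ and $q$ gives
\[
\frac{w_1(R\cup\{q\})}{w_1(R\cup\{p\})}=\frac{w_2(R'\cup\{q\})}{w_2(R'\cup\{p\})}.
\]
Because $n_3\geq1$, two sets $R$ differing in one element admit a common $R'$. So this ratio is a phase $\zeta_{pq}$ independent of $R$ and $R'$, and by symmetry $w_3$ has the same ratio. Choosing $R$ to avoid three points $p,q,l$ gives $\zeta_{pq}\zeta_{ql}=\zeta_{pl}$. Thus $\zeta_{pq}=\zeta_q/\zeta_p$ for suitable phases $\zeta_p$, and the $w_i$ have the stated form. $\Box$

\begin{theo}\label{tweight}
Let $\alpha_i\in\Lambda^{2n_i}$ be unit vectors, at least one of which is a weight vector. Then $|T(\alpha_1,\alpha_2,\alpha_3)|^2\leq D$, with equality only for Yang triples.
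\end{theo}

\noindent{\bf Proof.}
Suppose first that all three are weight vectors, of weights $\mu_1,\mu_2,\mu_3$. Then
\[
\alpha_i=\theta_i\wedge\sum_Aw_i(A)x_A ,
\]
where $\theta_i$ is the product of the unpaired orbitals. The sets $A$ avoid the support of $\mu_i$ and have size $n_i'=n_i-\frac12|{\rm supp}\,\mu_i|$.

We have $T=0$ unless $\mu_1+\mu_2+\mu_3=0$. In that case let $Z$ be the set of positions where all three weights vanish. At each position outside $Z$, exactly two weights are nonzero and they are opposite. Hence $\theta_1\wedge\theta_2\wedge\theta_3=\pm x_{Z^c}$. The $x_p$ are central, so
\[
T(\alpha_1,\alpha_2,\alpha_3)=\pm\sum_{A_1\sqcup A_2\sqcup A_3=Z}w_1(A_1)w_2(A_2)w_3(A_3),
\]
with one overall sign. Proposition~\ref{phard} and \eqref{ratio} give $|T|^2\leq D(n_1',n_2',n_3')\leq D$. The last inequality is strict unless all three weights are zero.

In general, let $\alpha_3$ have weight $\mu_3$, and decompose $\alpha_1$ and $\alpha_2$ into weight components. The component $\alpha_1^\mu$ meets only the component $\alpha_2^{-\mu-\mu_3}$. Therefore
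\[
|T(\alpha_1,\alpha_2,\alpha_3)|\leq\sqrt D\sum_\mu\|\alpha_1^\mu\|\,\|\alpha_2^{-\mu-\mu_3}\|\leq\sqrt D .
\]
Equality forces all three vectors to have weight zero. By Proposition~\ref{phard}, they are then proportional to the powers of $\sum_p\zeta_px_p$, which is the image of $\omega$ under a unitary map. $\Box$

\section{Density matrices of $N$ fermions}

Let $0<K<N<M$ be even, $M=2n$, and let $\psi\in\Lambda^N$ be a unit vector. Its $K$-particle density matrix $\Gamma_\psi$ is defined by $\langle\alpha,\Gamma_\psi\alpha\rangle=\|(\alpha\wedge\cdot)^*\psi\|^2$ for $\alpha\in\Lambda^K$, and it has trace $\binom NK$. Let $\lambda(\psi)$ be its largest eigenvalue. Put
\[
n_1=\frac K2,\qquad n_2=\frac{N-K}2,\qquad n_3=\frac{M-N}2 .
\]
Define the unit vector $\psi^\vee\in\Lambda^{M-N}$ by $\chi\wedge\psi^\vee=\langle\psi,\chi\rangle\Omega$ for $\chi\in\Lambda^N$. Then
\begin{equation}
\lambda(\psi)=\max_{\|\alpha_1\|=\|\alpha_2\|=1}|T(\alpha_1,\alpha_2,\psi^\vee)|^2 .
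\label{lam}
\end{equation}
The {\em Yang states} are the vectors $uY_{N/2}$ with $u\in U(V)$. One has $Y_{N/2}^\vee=Y_{n_3}$. By Proposition~\ref{pred}, the nonzero eigenvalues of their density matrix are $D\,h_{12}(m)^2$, for $0\leq m\leq\min(n_1,n_2)$. The largest is Yang's value~\cite{Yang,CLR}
\[
D=\binom{N/2}{K/2}\binom{(M-N+K)/2}{K/2}\Big/\binom{M/2}{K/2},
\]
and the conjecture asserts that $\lambda(\psi)\leq D$ for all $\psi$. In the present variables
\[
g=\frac{2K(N-K)(M-N)}{N(M-K)(M-N+K)},\qquad h:=h_{12}(1)=\left(\frac{K(N-K)}{(M-K)(M-N+K)}\right)^{1/2}.
\]
Let $F(\psi)$ be the maximum of $|\langle Y,\psi\rangle|^2$ over all Yang states $Y$.

\begin{theo}\label{tmain}
For all even $0<K<N<M$ the following hold.
\begin{itemize}
\item[(a)] If $\psi$ is a weight vector for some orthonormal basis of $V$, then $\lambda(\psi)\leq D$, with equality only for Yang states.
\item[(b)] For each $\varepsilon\in(0,g)$ there is $\delta>0$ such that $F(\psi)>1-\delta$ implies
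\[
\lambda(\psi)\leq D\,\big(1-(g-\varepsilon)(1-F(\psi))\big).
\]
\item[(c)] If $\psi$ is a local maximizer of $\lambda$ with $\lambda(\psi)\geq D$, in particular if it is a global maximizer, then either $\psi$ is a Yang state or
\[
\sqrt{F(\psi)}\leq1-\tfrac13\,g(1-h).
\]
\end{itemize}
\end{theo}

\noindent{\bf Proof.}
If $\psi$ is a weight vector, so is $\psi^\vee$. Hence (a) follows from Theorem~\ref{tweight}.

For (b), consider a sequence with $F(\psi_l)\to1$. After unitary transformations we may assume $\psi_l\to Y_{N/2}$. Any limit point of the maximizing pairs in \eqref{lam} maximizes $|T(\cdot,\cdot,Y_{n_3})|$. By Proposition~\ref{pred} and \eqref{hm}, it consists of multiples of $Y_{n_1}$ and $Y_{n_2}$. Thus the fidelities $\Phi_l$ of the corresponding triples tend to 1. Since $\Phi_l\leq F(\psi_l)$, Theorem~\ref{tloc} gives the stated inequality for all large $l$. This proves (b).

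For (c), take $\alpha_1,\alpha_2$ maximizing \eqref{lam}, and put $\alpha_3=\psi^\vee$. This triple is a local maximizer of $|T|$ on unit vectors, so it is critical. If $\psi$ is not a Yang state, Theorem~\ref{tiso} and $g\leq1/4$ give
\[
\Phi^{1/2}\leq(1+2g)^{-1/2}\leq1-\tfrac23g .
\]
We may assume that $F(\psi)$ is attained at $Y_{N/2}$. Put $a_i=|\langle Y_{n_i},\alpha_i\rangle|$ and $q=a_1a_2$, so that $a_3=\sqrt{F(\psi)}$. Criticality in the third argument, Proposition~\ref{pred} and \eqref{hm} yield
\[
a_3\leq\frac{|T(\alpha_1,\alpha_2,Y_{n_3})|}{\sqrt D}\leq q+h\sqrt{(1-a_1^2)(1-a_2^2)}\leq q+h(1-q).
\]
Hence $1-q\leq(1-a_3)/(1-h)$, and
\[
1-\tfrac23g\geq\Phi^{1/2}\geq qa_3\geq1-(1-q)-(1-a_3)\geq1-\frac{2(1-a_3)}{1-h}.
\]
This is the required bound. $\Box$

\medskip
Part (a) covers the usual states of pairing theory. By the Bloch--Messiah normal form~\cite{BM}, every number-projected BCS state with even $N$ has weight zero in a suitable basis. Moreover, any Hamiltonian built from occupation numbers and the pair operators $x_p\wedge\cdot$ and their adjoints preserves weights. If it conserves particle number, it has an eigenbasis of weight vectors in $\Lambda^N$. Since the largest eigenvalue is a convex function of the density matrix, Yang's bound also holds for mixtures of such states, including the canonical Gibbs states of reduced BCS Hamiltonians. Finally, every 2-form has weight zero in a suitable basis, so Theorem~\ref{tweight} contains Yang's theorem for $K=2$.

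\section{Summary and conclusion}

We have studied Yang's conjecture with its exact constant and for all even $K$, $N$ and $M$. The second variation at a Yang triple is described completely by the matrices $H(m)$, with entries \eqref{h}. Transversally to the symmetries it has a gap of at least $g$, a number depending only on the ratios of the three degrees. This gap gives the local form of the conjecture. Through the Euler--Lagrange equations it also gives an explicit region that contains no other maximizer. For states with a definite set of unpaired orbitals the conjecture holds globally.

The conjecture for arbitrary states remains open. By Theorem~\ref{tmain}, a counterexample could not be a weight vector for any pairing of the orbitals, and a maximizing counterexample would have to stay away from all Yang states. Conversely, Theorem~\ref{tiso} shows that no exact estimate is needed to finish the proof. It would suffice to show that some maximizing triple has fidelity larger than $1/(1+2g)$.

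\begin{thebibliography}{99}
\bibitem{Yang} C.N.~Yang, Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors, Rev. Mod. Phys. {\bf 34} (1962), 694--704.
\bibitem{Luo} Z.~Luo, On maximum norm of exterior product and a conjecture of C.N.~Yang, arXiv:1409.3931.
\bibitem{Reuvers1} R.~Reuvers, An algorithm to explore entanglement in small systems, arXiv:1711.07943.
\bibitem{Bell} J.S.~Bell, On a conjecture of C.N.~Yang, Phys. Lett. {\bf 2} (1962), 116.
\bibitem{Yang2} C.N.~Yang, Some properties of the reduced density matrix, J. Math. Phys. {\bf 4} (1963), 418--419.
\bibitem{CLR} E.A.~Carlen, E.H.~Lieb and R.~Reuvers, Entropy and entanglement bounds for reduced density matrices of fermionic states, arXiv:1403.3816.
\bibitem{Reuvers2} R.~Reuvers, A quantitative de Finetti theorem for fermion pairs, arXiv:2612.22877.
\bibitem{Weil} A.~Weil, {\em Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes} (Hermann, Paris, 1958).
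\bibitem{Kerman} A.K.~Kerman, Pairing forces and nuclear collective motion, Ann. Phys. {\bf 12} (1961), 300--329.
\bibitem{CLL} E.~Carlen, E.H.~Lieb and M.~Loss, An inequality of Hadamard type for permanents, Methods Appl. Anal. {\bf 13} (2006), 1--18.
\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey, Correlation and Brascamp--Lieb inequalities for Markov semigroups, Int. Math. Res. Not. (2011), 2177--2216.
\bibitem{BM} C.~Bloch and A.~Messiah, The canonical form of an antisymmetric tensor and its application to the theory of superconductivity, Nucl. Phys. {\bf 39} (1962), 95--106.
\end{thebibliography}

\end{document}
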